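\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{MainThm}[Thm]{Main Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Setup}[Thm]{Setup}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Algorithm}[Thm]{Algorithm}

\newcommand{\kk}{\Bbbk}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

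\title[An integer-valued invariant for resolution of surfaces]
{An integer-valued invariant of exponential size for resolution of surfaces in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reduced surface with boundary in $\IP^3$ over a perfect field, of total degree $d$ and maximal multiplicity $m$, we define an invariant with values in $\{0,1,\ldots,d^{Cm}\}$ which drops at every step of the algorithm of Cossart, Jannsen and Saito. Exponential growth in $m$ cannot be avoided by any resolution with permissible centers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The algorithm of Cossart, Jannsen and Saito \cite{CJS} resolves every reduced excellent surface with boundary by a canonical sequence of permissible blow-ups. The Main Theorem of Cossart and Schober \cite{CS} attaches to this algorithm a local invariant which drops at each point above each center. That invariant is a lexicographically ordered tuple, and when one entry drops, the following ones may jump. It shows that the algorithm stops, but it does not say when. The invariants of Hironaka \cite{H2}, Kawanoue and Matsuki \cite{KM}, and Hauser and Perlega \cite{HP} are also lexicographic.

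The number of blow-ups has been studied much less. Piedra and Tornero \cite{PT} point out that Hironaka's polygon does not bound the number of steps before the multiplicity of a surface drops. Cobo, Soto and Tornero \cite{CST} bound this number, for a variant of the Levi--Zariski process, in terms of a prepared equation. For a complete resolution, Bierstone, Grigoriev, Milman and W\l odarczyk \cite{BGMW} give a bound in the Grzegorczyk class $\mathcal E^{n+3}$ in ambient dimension $n$. They work in characteristic zero, or in characteristic very large compared with the degree. Blanco \cite{Bl} treats a monomial case. We know of no earlier bound for the complete resolution of surfaces in arbitrary characteristic.

In this article we show that, for surfaces in three-space, the invariant of \cite{CS} can be replaced by one natural number of singly exponential size.

\smallskip

Let $X\subset Z=\IP^3_\kk$ be a reduced surface over a perfect field $\kk$. Let $\cB$ be a boundary on $Z$, that is, a simple normal crossings divisor, having no component in common with $X$. Fix $d\geq 3$ with $\deg X+\deg\cB\leq d$. Denote by $X_k\subset Z_k$ the successive transforms under the algorithm of \cite{CJS}. For $y\in X_k$, let
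$$
\kappa(y):=\ord_y K_{Z_k/Z}
$$
be the order at $y$ of the Jacobian determinant of $Z_k\to Z$.

\begin{MainThm}\label{Main}
There is an absolute constant $C\in\IN$ with the following properties. Suppose that $y\in X_k$ lies above a closed point $x\in X$ of multiplicity at most $m$. Then:
\begin{enumerate}
\item $\kappa(y)\leq d^{Cm}$;
\item $\kappa(y)\leq (m+1)^{Cm}d^C$ if $x$ is an isolated singular point of $X$ not on $\cB$.
\end{enumerate}
Consequently, if $m$ is the maximal multiplicity of $X$, then $\iota:=d^{Cm}-\kappa$ takes its values in $\IN$, and
$$
\iota(y')<\iota(y)
$$
whenever $y$ lies in the center of $Z_{k+1}\to Z_k$ and $y'\in X_{k+1}$ lies above $y$.
\end{MainThm}

The decrease of $\iota$ is elementary; the content of the theorem is that $\iota$ never becomes negative. Thus a chain of points, each above the preceding one, is blown up at most $d^{Cm}$ times, whatever the characteristic.

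For plane curves the corresponding number is polynomial in the degree. For surfaces it is not, regardless of how the centers are chosen. Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers.

\begin{Thm}\label{Lower}
Let $\kk$ be algebraically closed, $n\geq2$ and $m=2n$. There is a surface $X\subset\IP^3_\kk$ of degree $m^2+m+2$, with a single singular point, of multiplicity $m$, such that every resolution of $X$ by permissible blow-ups blows up some chain of points at least $F_{n-1}/2$ times.
\end{Thm}

So no $\IN$-valued invariant that drops at each step of a permissible resolution is bounded by a polynomial in the degree. For even $m$ and $d=m^2+m+2$, the logarithm of the length of the longest chain is at least of order $m$ and at most of order $m\log m$. We do not know whether the factor $\log m$ can be removed. Note also that \cite{CS} covers all excellent surfaces, while our upper bound needs codimension one and a perfect ground field. We use the termination of the algorithm as known.

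\smallskip

The difficulty is that a polynomial loss at each drop of the multiplicity would give a doubly exponential bound. We obtain a linear recursion by comparing all later singularities with one general plane section, whose delta invariant bounds the genus of curves attached to the edges of the later Newton polyhedra.

In \S1 we recall the algorithm, and in \S2 we prove the genus inequality. In \S\S3--5 we bound the multiplicities of the maximal ideal along the exceptional divisors. Curves of singularities are treated in \S6, where the proof of Theorem \ref{Main} is completed. Theorem \ref{Lower} is proved in \S7, which can be read on its own.

\section{The \cite{CJS} algorithm for hypersurfaces}

The algorithm commutes with \'etale base change, so we assume that $\kk$ is algebraically closed. Fix a closed point $x\in X$ of multiplicity $m$. We write $a\lesssim_n b$ if $a\leq(m+n+1)^Cb$ for an absolute constant $C$, and $\lesssim$ for $\lesssim_0$. As $m\leq d$, the relation $\lesssim_d$ is inequality up to a fixed power of $d$.

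Let $I$ be the ideal of the reduced scheme $X\cap\Sing(X\cup\cB)$, and let $W$ be the one-dimensional part of this scheme. We have $\deg W\leq d^2$.

All boundary components are \emph{old} at the beginning, and at every point where the multiplicity has just dropped. At other points, the old components are the strict transforms of old components, and the others are \emph{new}. The \emph{value} of a point is the pair formed by its multiplicity and the number of old components, ordered lexicographically. For hypersurfaces it is equivalent to the log-Hilbert-Samuel function, and it does not increase under the algorithm. Near a point $y$, the points with the value of $y$ are those which have the multiplicity of $y$ and lie on all components that are old at $y$. We abbreviate ``normal crossing with the boundary'' to n.c.

\begin{Algorithm}[\cite{CJS}, as described in \cite{CS} \S2]\label{Alg}
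Let $Y$ be the locus of the maximal value, at the moment when this value becomes maximal. If the value is $(1,0)$, stop. Otherwise:
\begin{enumerate}
\item Blow up the closed points at which the strict transform of $Y$ is singular or not n.c., until there are none.
\item Blow up the strict transform of $Y$. Then repeatedly blow up the components of the locus of this value that dominate a component of the preceding center.
\item Until the value disappears, blow up unions of irreducible components of its locus, in the order given by their labels.
\end{enumerate}
Then pass to the next value. All centers are regular and n.c., and the process is finite.
\end{Algorithm}

A \emph{chain} is a sequence of closed points $x_k\in X_k$, each above the preceding one, which starts at $x$ and runs to the end of the algorithm. In a chain we suppress the blow-ups whose center misses the point. Let $R_k$ be the complete local ring of $Z_k$ at $x_k$, let $f_k\in R_k$ be an equation of $X_k$, and put $m_k:=\ord f_k$. Let $D_k\subset Y_k$ be the germs of the center and of the locus of the value of $x_k$. Coordinates are always chosen so that the boundary components are coordinate planes.

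A \emph{stage} is a maximal interval of indices with constant value. There are at most $4m$ stages. If $i$ is the first index of the stage of $k$, Algorithm \ref{Alg} gives:
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{\em If $D_k=x_k$ and $\dim Y_k=1$, then the strict transform of $Y_i$ is singular or not n.c.\ at $x_k$.}
\end{equation}

Call a component at $x_{k+1}$ \emph{recent} if it is not the strict transform of a component that is old at $x_k$.

\begin{Lem}\label{Lem:recent}
There are coordinates $(u_1,u_2,z)$ at $x_{k+1}$ such that the recent components are among $V(u_1),V(u_2)$ and $\ord f_{k+1}(0,0,z)\leq m_k$. If $D_k$ is a curve in a new component, then $x_{k+1}$ is not on the strict transform of this component.
\end{Lem}

\begin{proof}
At the first point of the chain with multiplicity $j=m_k$, there is no new component. Write the local ring there as $S[[z]]$, so that the equation $f$ is a Weierstrass polynomial of degree $j$. If the center is a curve, then $f$ lies in the $j$-th power of its ideal. Hence this ideal is $(z,u)$ with $u\in S$, after a translation of $z$. For either kind of center, the strict transform of $X$ misses the origin of the $z$-chart. So the next local ring is $S'[[z/u-\lambda]]$, where $\lambda\in\kk$, $S'$ is $S$ or a completed quadratic transform of $S$, and $u\in S'$ defines the exceptional divisor. Moreover $f/u^j$ is monic of degree $j$ in $z/u$. If the multiplicity is unchanged, we are in the same situation, with all new components defined by elements of $S'$. The assertions follow by induction; the first one concerns only the restriction of $f_{k+1}$ to the intersection of the recent components.
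\end{proof}

\begin{Obs}\label{Obs:old}
Suppose that $E=V(y)$ is old at $x_i$. Write $R_i=S_i[[y]]$, with the other components defined by elements of $S_i$, and $f_i=\sum a_ry^r$. While the chain stays on $E$, all centers lie in $E$. Therefore $R_k=S_k[[y_k]]$, where $S_{k+1}$ is a completed quadratic transform of $S_k$ if $D_k$ is a point, and $S_{k+1}=S_k$ otherwise. Up to units, $y/y_k$ and $f_i/f_k$ are monomials in the equations of the components other than $E$.
\end{Obs}

Let $E_k$ be the exceptional divisor of the blow-up of $D_k$, pulled back to later models when necessary.

\begin{Lem}\label{Lem:jac}
Let $v$ be the order along an arc on the last surface $X_\ell$, through the last point $x_\ell$ of a chain. Then $\sum_k v(E_k)\leq 2d^3\,v(I)$.
\end{Lem}

\begin{proof}
Let $P_k$ be an equation of the strict transform of $X\cup\cB$, let $n_k$ be its order along $D_k$, and let $J_k$ be generated by $P_k$ and its partial derivatives. Write $J$ for this ideal at $x$. If $u$ defines $E_k$ and $\partial$ is a derivation of $R_k$, then $u\partial$ extends to $R_{k+1}$ and preserves $(u)$. Hence $J_k\subset u^{n_k-1}J_{k+1}$, and the steps with $n_k\geq2$ contribute at most $v(J)$ to the sum.

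The components of $\cB$ are always old. So the steps with $n_k=1$ form a final segment, in which $m_k=1$ and no component of $\cB$ is present. An old component at the last of these centers is old throughout the segment, and hence contains all its centers. It was created at a step $i$ with $m_i\geq2$. Thus the segment contributes at most $v(E_i)\leq v(J)$.

By Koll\'ar's Nullstellensatz \cite{Ko}, an ideal of $\kk[z_1,z_2,z_3]$ generated in degrees at most $d$ contains the $d^3$-th power of each element of its radical. Applying this to the sum of $J$ and the ideal of $X$, we get $v(J)\leq d^3v(I)$.
\end{proof}

\section{A genus inequality for Newton polyhedra}

We write $a\wedge a'$ for the determinant of $a,a'\in\IQ^2$, and $|a|$ for the sum of the entries of a non-negative vector. The Newton polyhedron of a power series $g$ is denoted by $N(g)$.

\begin{Setup}\label{Setup}
Let $R$ be a power series ring in three variables over $\kk$. Let $t,g\in R$ define a reduced curve with delta invariant $\delta_0$. Let $R'=\kk[[u_1,u_2,z]]$ be obtained from $R$ by repeatedly blowing up a regular center and completing at a closed point of the special fiber. Assume that $t$ is a unit times $u^A$ in $R'$, where $A\in\IN^2$.
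\end{Setup}

Let $[p,q]$ be a compact edge of $N(g)$ with $p_z>q_z$. Its \emph{foot} $\hat q\in\IQ^2$ is the point where the line through $p$ and $q$ meets the plane of $z$-exponent zero. The edge is \emph{solvable} if the terms of $g$ on it add up to a Laurent monomial in $u$ times $(z-\lambda u^c)^{p_z}$, with $\lambda\in\kk$ and $c\in\IZ^2$.

\begin{Prop}\label{Prop:genus}
If the edge is not solvable, then $|A\wedge\hat q|\leq 4\delta_0+6p_z|A|$.
\end{Prop}

Step 1 below is a local version of the genus inequality for valued function fields \cite{GMP}. The contraction used in it follows \cite{BLR} \S6.7.

\begin{proof}
Regard $A$ as $(A,0)\in\IZ^3$. Write $q=p+\ell e$ with $e$ primitive, and put $r:=-e_z$ and
$$
\sigma:=|\det(A,p,e)|=r\,|A\wedge\hat q|.
$$
We may assume that $\sigma>0$. Choose a monomial valuation $w$ with positive integer weights which cuts out the edge. Birational extensions and completions do not change the fraction field of the graded ring of $w$. So the fraction field of $\gr_wR$ is the rational function field $L=\kk(U)$, where $U$ is the triple of initial forms of $u_1,u_2,z$. Up to a constant,
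$$
t_w=U^A,\qquad g_w=U^pP(\zeta),\qquad\text{where }\zeta=U^e,\quad\deg P=\ell,\quad P(0)\neq0.
$$
Put $K:=\kk(t_w,g_w)$. Then $[L:K(\zeta)]=\sigma$, so $t_w$ and $g_w$ are algebraically independent. Let $\Sigma$ be the regular projective curve over $K$ with function field $L$. Degrees and dimensions are taken over $K$.

\smallskip
\emph{Step 1: $\deg\omega_\Sigma\leq2\delta_0$.}
Extend $w$ to $R[\tau]$ as the Gauss valuation with $w(\tau)=1$. Its residue field is $L$. The elements $\xi_1=t/\tau^{w(t)}$ and $\xi_2=g/\tau^{w(g)}$ have residues $t_w$ and $g_w$, and we identify $\kk(\xi_1,\xi_2)$ with $K$. Consider the localization at $(\fm_R,\tau)$ of
$$
(R\otimes_\kk K)[\tau]\big/\big(t-\xi_1\tau^{w(t)},\ g-\xi_2\tau^{w(g)}\big).
$$
It is an excellent complete intersection of dimension two. Modulo $\tau$ it is a reduced curve with delta invariant $\delta_0$, and after inverting $\tau$ it is a localization of $R[\tau^{\pm1}]$. Hence it is normal. Its completion $T$ is normal too, and $w$ is a prime divisor over the closed point of $\Spec T$, with residue field $L$.

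We extract this divisor alone. Take a normal projective model on which it is a curve, and a non-exceptional irreducible curve $D$ through a general point of it. As $T$ is complete, $D$ is finite over $T$ and local. So $D$ is Cartier and meets no other exceptional curve. Since $D$ is affine, the maps $H^1((n-1)D)\to H^1(nD)$ are surjective. These modules have finite length, so the maps are bijective for large $n$, and then $\cO(nD)$ is generated by global sections. We obtain a normal projective model $V$ whose only exceptional curve $\Sigma'$ has normalization $\Sigma$.

Because $w(\tau)=1$, the divisor $F$ of $\tau$ on $V$ is reduced. The exact sequence
$$
0\to T/\tau\to H^0(\cO_F)\to H^1(\cO_V)\xrightarrow{\ \tau\ }H^1(\cO_V)\to H^1(\cO_F)\to0
$$
gives $h^1(\cO_F)=\dim H^0(\cO_F)/(T/\tau)$. A function on $F$ that vanishes on the non-exceptional components vanishes at a point of the proper integral curve $\Sigma'$, hence everywhere. So $H^0(\cO_F)$ embeds into the normalization of $T/\tau$. Therefore $h^1(\cO_\Sigma)\leq h^1(\cO_{\Sigma'})\leq h^1(\cO_F)\leq\delta_0$, and $\deg\omega_\Sigma=-2\chi(\cO_\Sigma)\leq2\delta_0$.

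\smallskip
\emph{Step 2: a lower bound.}
The curve $\Sigma$ is the generic fiber of a morphism from a smooth threefold to $\mathbb A^2$, so $\omega_\Sigma\cong\Omega^3_{\Sigma/\kk}$. We estimate the divisor of $\eta=d\log U_1\wedge d\log U_2\wedge d\log U_3$. For $a\in\{p,q,e\}$, let $\gamma_a$ be the greatest common divisor of the entries of the cross product $A\times a$. At a closed point of $\Sigma$, let $n\in\IZ^3$ be the vector of orders of $U$. Then
$$
A\cdot n=0,\qquad p\cdot n=-\ord P(\zeta),\qquad e\cdot n=\ord\zeta.
$$

Above $\zeta=0$, the vector $n$ is a non-zero integer multiple of $(A\times p)/\gamma_p$, so $\ord\zeta\geq\sigma/\gamma_p$. These points therefore have total degree at most $\gamma_p$. As a logarithmic form has at most simple poles, they contribute at least $-\gamma_p$. In the same way, the points above $\zeta=\infty$ contribute at least $-\gamma_q$.

Above a root $\lambda$ of $P$ of multiplicity $l$, the vector $n$ is a non-zero integer multiple of $(A\times e)/\gamma_e$. So $l\ord(\zeta-\lambda)\geq\sigma/\gamma_e$, and these points have total degree at most $l\gamma_e$. There, $\eta/(\zeta-\lambda)$ is a unit times a logarithmic form. The contribution is at least $\sigma-l\gamma_e$.

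At all other points $n=0$ and $\eta$ is regular. If $P$ has $\rho$ distinct roots, we obtain
$$
2\delta_0\geq\rho\sigma-\gamma_p-\gamma_q-\ell\gamma_e.
$$
The first two entries of the cross products show that $\gamma_p$ and $\ell\gamma_e$ are at most $p_z|A|$, and so is $\gamma_q$ if $q_z>0$. If $q_z=0$, then $\gamma_q=\sigma/r$, and $(\rho,r)\neq(1,1)$ since the edge is not solvable. In both cases $\sigma/2\leq2\delta_0+3p_z|A|$.
\end{proof}

\section{Newton polyhedra along a chain}

Until the end of \S5, we fix a chain in which some center is a point. We number it so that $D_0$ is the first such center. Put $\Omega:=d^9$ and $g:=f_0$.

\begin{Lem}\label{Lem:t}
In $\cO_{X_0,x_0}$, the ideal generated by $\fm_x$ contains $\fm_{x_0}^m$. There is $t\in R_0$ such that $tR_1=\fm_{x_0}R_1$ and such that $V(t,g)$ is a reduced curve with delta invariant at most $\Omega$.
\end{Lem}

\begin{proof}
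The blow-up of a surface along a permissible curve is finite. For general linear forms $t_1,t_2$ vanishing at $x$, the Cohen--Macaulay ring $R_0/g$ is thus free of rank at most $m$ over $\kk[[t_1,t_2]]$. This gives the first claim.

Let $J(t)\subset R_0/g$ be generated by $t$ and the coefficients of $dt\wedge dg$. The analogous ideal for $t_1$ at $x$ contains $\fm_x^{d^2}$, as it is the Tjurina ideal of a reduced plane curve of degree at most $d$. Under the blow-up of a curve, the exceptional equation multiplies the $2$-forms into the pull-back of the sheaf of $2$-forms. So these ideals can only grow, and $J(t_1)\supset\fm_{x_0}^{md^2}$ has colength at most $\Omega$.

Choose $t'\in R_0$ generating $\fm_{x_0}R_1$, and put $t=t_1+\lambda t'$ with $\lambda\in\kk$ general. Then $t$ generates $\fm_{x_0}R_1$. By semicontinuity, $V(t,g)$ is a plane curve with Tjurina number at most $\Omega$. Its Jacobian ideal lies in the conductor, whose colength is the delta invariant.
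\end{proof}

For $k\geq1$, let $u_E$ denote the equations of the components $E$ through $x_k$. Up to units,
$$
t=\prod u_E^{b_E},\qquad g=f_k\prod u_E^{M_E}.
$$
We write $A=(b_E)$, $M=(M_E)$ and $b(x_k)=|A|$. Some $b_E$ may be zero. We have $b(x_1)=1$ and $b(x_k)\leq b(x_{k+1})\leq2b(x_k)$. The following estimate is the core of the article; its proof ends in \S5.

\begin{Thm}\label{Thm:b}
We have $b(x_k)\leq(m+1)^{Cm}d^C$ for all $k\geq1$, with an absolute constant $C$.
\end{Thm}

We start with estimates at a single point. When an exceptional component $E$ becomes old it is recent, so $\ord(f_k|_E)\leq m$ at that moment. Every component through $x_0$ satisfies $\ord(f_0|_E)\leq d^2$. This follows from B\'ezout's theorem and Lemma \ref{Lem:recent}, because blowing up a curve in $E$ only removes a factor from the restriction to $E$.

\begin{Lem}\label{Lem:vis}
Every component $E$ through $x_k$ satisfies $b_E\ord(f_k|_E)\leq m\,b(x_k)$.
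\end{Lem}

\begin{proof}
We may assume that $b_E>0$ and that $E$ became old at some $x_i$, $1\leq i\leq k$. Use Observation \ref{Obs:old}, and let $\Lambda_0$ be the sum of the orders in $S_k$ of the ideals $\fm_{S_r}$, over the point blow-ups with $i\leq r<k$. Since $a_0$ has order at most $m$ in $S_i$, it has order at most $m(1+\Lambda_0)$ in $S_k$. On the other hand, $y$ has order at least $1+\Lambda_0$ in $R_k$. Now $f_k|_E$ divides $a_0$, and $y^{b_E}$ divides $t$.
\end{proof}

\begin{Lem}\label{Lem:vertex}
Let $R'=\kk[[y,u,z]]$ be obtained from $R_0$ as in Setup \ref{Setup}. Suppose that, up to units, $t=y^{b_1}u^{b_2}$ and $g=y^{M_1}u^{M_2}f$. Let $f(0,u,z)=u^ca$ with $n:=\ord a(0,z)<\infty$. Put
$$
Q:=|b_1M_2-b_2M_1|+4\Omega+7n(b_1+b_2).
$$
\begin{enumerate}
\item If $a$ is not a unit times a power of $z$, for any choice of the coordinate $z$ in $\kk[[u,z]]$, then $b_1c\leq Q$.
\item Suppose that $z$ divides $a$. If a vertex $p$ of $N(f)$ minimizes a positive weight $w$ with $w_y>w_z$, then $b_1p_u\leq b_1c+Q$.
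\end{enumerate}
\end{Lem}

\begin{proof}
Write $A=(b_1,b_2)$ and $\bar p=(p_y,p_u)$. By Proposition \ref{Prop:genus}, the foot of a non-solvable edge of $N(f)$ with $z$-exponents at most $n$ satisfies $|A\wedge\hat q|\leq Q-b_2n$.

(1) After translating $z$, the edge of $N(u^ca)$ starting at $u^cz^n$ is not solvable. Its foot is $(0,c')$ with $c'>c$.

(2) We follow a path of compact edges of $N(f)$, starting at $u^cz^n$. First run through the edges of $N(u^ca)$. They are not solvable because $z$ divides $a$. Then take $w_u$ very small, let $w_y/w_z$ decrease from $\infty$ towards $1$, and follow the minimizing vertex. Along the edges met in this second part, the $y$-exponent increases by less than the $z$-exponent decreases, so they are not solvable either.

Each vertex of the path lies between the preceding vertex and the foot of the edge joining them. Hence $|A\wedge\bar p|\leq\max(b_1c,Q-b_2n)$ on the path. Also $p_y\leq n$ there, which proves the bound for these vertices. For a general $p$, some vertex $p^*$ of the path minimizes the weight $(w_y,0,w_z)$ on $N(f)$. Then $w(p)\leq w(p^*)$ forces $p_u\leq p^*_u$.
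\end{proof}

\begin{Def}
We call $x_k$ an \emph{$n$-point} if it lies on exactly $n$ boundary components. At a $2$-point with components $V(y),V(u)$, we call $V(y,u)$ the \emph{corner} and put $\theta:=A\wedge M$. The \emph{corner polygon} is the Newton polygon of $f_k$ as a series in $(y,u)$ with coefficients in $\kk[[z]]$. The \emph{height} $h=h(x_k)$ is the largest order of a coefficient at one of its vertices.
\end{Def}

The height does not depend on the coordinates, and every vertex of $N(f_k)$ has $p_z\leq h$. If we blow up the corner and reach another $2$-point, the height does not increase. Suppose that $h=0$ and that some component is old. Then $X_k$ meets this component only in the corner, and is equimultiple along the corner. So $Y_k$ is the corner, and \eqref{rule} gives:
\begin{equation}\label{hzero}
\text{\em If $h(x_k)=0$ and some component is old, then $D_k$ is the corner.}
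\end{equation}

Call $x_k$ \emph{shallow} in each of the following cases: $k=1$; $x_k$ is a $1$-point with $b(x_k)\leq\Omega$; $x_k$ is a $2$-point of positive height on a component that is old at $x_0$.

\begin{Lem}\label{Lem:height}
In the third case, $b(x_k)\leq d^2$ and $\theta=0$. Every $2$-point $x_l$ has $h\lesssim_d1$. It has $h\lesssim1$, unless there is a shallow point $x_i$, $i\leq l$, such that $x_{i+1},\ldots,x_l$ are $2$-points and $D_{i+1},\ldots,D_{l-1}$ are corners.
\end{Lem}

\begin{proof}
Let $E$ be the component at $x_l$ that is not the last exceptional divisor. If $E$ is recent, then $h\leq m$ by Lemma \ref{Lem:recent}. Otherwise let $i$ be the first index $\geq0$ at which $E$ is old, and use Observation \ref{Obs:old}. Put $n:=\ord_{S_i}a_0$, so that $n\leq m$ if $i\geq1$ and $n\leq d^2$ if $i=0$.

Suppose that one of $D_i,\ldots,D_{l-1}$ is a point. Then $\fm_{S_i}S_l=(u^e)$ for some $e\geq1$. Consider a vertex of the corner polygon with $y$-exponent $r$. If $r>0$, then $\ord_ua_0>\ord_ua_r$, so $a_r$ and $a_r+a_0$ have the same leading coefficient in $u$. One of these two elements has order at most $n$ in $S_i$. For $r=0$ take $a_0$ itself. The strict transform of the chosen element meets $V(u^e)$ with multiplicity at most $n$. Thus $eh\leq n$. If $i=0$, then $b_E=M_E=0$ and $e=b(x_l)$, which gives the first claim.

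If none of these centers is a point, then $i\geq1$, and they are all the same curve of $E$, namely the corner at $x_l$. If $x_i$ is a $2$-point, then $h(x_l)\leq h(x_i)$ and we use induction. If $x_i$ is a $1$-point, write the curve as $V(y,z)$ and choose a general third coordinate $u$. Lemma \ref{Lem:vertex}(2), with $b_2=M_2=c=0$, gives $h(x_l)\leq4\Omega/b(x_i)+7m$.
\end{proof}

\section{Stages without old components}

We first isolate a combinatorial argument. Consider points $x_k,\ldots,x_l$ of one stage, and coordinates $(y,u_1,u_2)$ at $x_k$ in which $V(u_1)$ and $V(u_2)$ are boundary components. Suppose that every center is the point or an axis $V(y,u_i)$, and that the next point is always the origin of a $u_i$-chart. Suppose we are given a Newton polygon $\Delta$ in the positive quadrant at each point, such that:
\begin{itemize}
\item each vertex of $\Delta$ has a common denominator at most $m$;
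\item blowing up the point transforms $\Delta$ by $v\mapsto(|v|-1,v_2)$ in the $u_1$-chart and by $v\mapsto(v_1,|v|-1)$ in the $u_2$-chart, while blowing up $V(y,u_i)$ lowers $v_i$ by $1$;
\item if $\Delta$ has only one vertex $v$, the curves in $Y$ are the axes $V(y,u_i)$ with $v_i\geq1$.
\end{itemize}

\begin{Lem}\label{Lem:toric}
If a monomial $u^B$ at $x_k$ becomes $u^{B'}$ at $x_l$, then
$$
|B'|\lesssim|B|+\max|B\wedge(v-v')|,
$$
where $v,v'$ run through the vertices of $\Delta$ at $x_k$.
\end{Lem}

\begin{proof}
Each step at most doubles $|B|$, and it preserves $B\wedge(v-v')$. The entries of the difference of two vertices have opposite signs and absolute values at least $1/m^2$. So $|B|\leq m^2|B\wedge(v-v')|$ as long as there are two vertices.

It remains to treat the case of one vertex $v$. After the first step, one axis lies in the last exceptional divisor. By \eqref{rule}, the center is then a curve as long as some $v_i\geq1$, and these blow-ups do not change $B$. Once $v_1,v_2<1$, only points are blown up, and $(1-v_1,1-v_2)$ is transformed by the same matrices as $B$. Its entries stay between $1/m$ and $1$. Hence $|B|$ grows by a factor of at most $2m$.
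\end{proof}

\begin{Prop}\label{Prop:new}
Suppose that $k\geq1$, $m_k\geq2$, and that no component is old at $x_k$. Let $l$ be the last index of the stage. Then $b(x_{l+1})\lesssim b(x_k)+\Omega$. If $x_{l+1}$ is a $2$-point, the same bound holds for $|\theta(x_{l+1})|$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:recent}, at each point of the stage we can write
$$
f=y^j+\sum_{i=1}^ja_i(u_1,u_2)\,y^{j-i},\qquad j=m_k,
$$
with the boundary inside $V(u_1u_2)$. Let $\Delta$ be the Newton polygon generated by the $\frac1iN(a_i)$. After Hironaka's preparation \cite{H1}, which is a translation of $y$, no vertex $v$ has an initial form $(y-\lambda u^v)^j$ with $v\in\IN^2$. The polygon is not empty, since $f$ is reduced. Preparedness is preserved at the origins of the $u_i$-charts. It implies that a $j$-fold curve in $V(u_i)$ is the axis $V(y,u_i)$, and that a $j$-fold point above the origin of such a chart of the $u$-plane is the origin.

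Each vertex $v$ gives a non-solvable edge of $N(f)$ with foot $jv$. By Proposition \ref{Prop:genus},
\begin{equation}\label{slope}
|A\wedge(M+jv)|\leq4\Omega+6m|A|.
\end{equation}
Suppose that $x_{l+1}$ is a $2$-point. For suitable $u_1,u_2$, it lies above the origin of a chart of the $u$-plane. As the multiplicity drops, the transform of $\Delta$ has a vertex $v$ with $|v|<1$. The left side of \eqref{slope} is unchanged by this step, so $|\theta(x_{l+1})|\lesssim b(x_{l+1})+\Omega$. It remains to bound $b$.

\smallskip
\emph{Reduction to $1$-points.}
Consider a branch of a curve of $X_k$ through $x_k$, contained in the boundary or in $\Sing X_k$, on which $t\neq0$. It maps onto a branch of $W$ with degree at most $m$. Along it, $b(x_k)\leq\ord t\leq\ord\fm_x\leq d^3$. We may begin at the first point of the stage with $b>d^3$, so that there are no such branches. Then all $b_E$ are positive and all curves of $Y$ are axes.

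Thus Lemma \ref{Lem:toric} applies to every string of $2$-points. By \eqref{slope}, such a string takes $b$ to a number $\lesssim b+\Omega$. Call a maximal string of $2$-points that follows a $1$-point an \emph{excursion}. It suffices to bound $b$ at the $1$-points from which an excursion starts.

At a $1$-point with boundary $V(u_1)$, let $(\alpha,\beta)$ be the vertex with the smallest abscissa, as in \cite{H2}. By \eqref{slope}, $b\beta\lesssim b+\Omega$. Let $b',\alpha',\beta'$ belong to the next $1$-point of the stage. If it follows immediately, then $b'=b$ and $\beta'\leq\beta$. Indeed, we can make it the origin of a chart by adding a multiple of $u_1$ to $u_2$, which changes neither $(\alpha,\beta)$ nor its initial form.

\smallskip
\emph{The end of an excursion.}
After an excursion we have $b'\geq2b$. At its last $2$-point, put $\delta:=\min\{|v|:v\in\Delta\}$, and let the ordinates on the face $|v|=\delta$ fill an interval $G$ of length $\rho$. The invariance of $A\wedge(v-v')$ gives $b'\rho\leq b\beta$. We claim that
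\begin{equation}\label{moh}
\alpha'=\delta-1,\qquad\beta'\leq\rho+\tfrac12,\qquad\text{and}\quad\beta'\leq\rho\ \text{ if }\delta\notin\IZ.
\end{equation}
Estimates of this kind are classical, see \cite{H2}, \cite{Mo} and \cite{CS} \S5; we include a proof.

The face gives a polynomial $Y^j+\sum\phi_i(z)Y^{j-i}$, where $z=u_2/u_1$ and $\phi_i$ has its exponents in $iG$. The next point has $z=\lambda\neq0$, and a non-zero $\phi_i$ has order at most $i\rho$ at $\lambda$. The new preparation translates $Y$ by some $s\in\kk[[z-\lambda]]$, and $s=0$ if $\delta\notin\IZ$. For $\delta\in\IZ$, we must find a coefficient $\phi_i$ of order at most $i(\rho+\frac12)$ after the translation.

Let $q$ be the largest power of the characteristic dividing $j$, with $q=1$ in characteristic zero. If some $\phi_i$ with $i<q$ is non-zero, the first one is unchanged. Otherwise $\phi_q$ becomes $\phi_q+\binom jqs^q$. If $\phi_q$ is not a $q$-th power, write $\phi_q=\psi^{q'}$, where $q'$ is a proper divisor of $q$ and $d\psi/dz\neq0$. This derivative has order at most $\rho q/q'$, so the new coefficient has order at most $q'+\rho q$. If $\phi_q$ is a $q$-th power, first remove it by a translation with exponents in $G$. The bounds on the exponents persist, and not all $\phi_i$ vanish because $\Delta$ is prepared. A further translation of order at most $\rho$ makes $\ord\phi_q\leq q\rho$. One of larger order does not change $\min_i\ord(\phi_i)/i\leq\rho$. This proves \eqref{moh}.

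\smallskip
\emph{Conclusion.}
It follows that $b'(\beta'-1)\leq b(\beta-1)$ in all cases. If $\beta>1$, then $\beta-1\geq1/m$. So $b\lesssim b(x_k)+\Omega$ at all $1$-points with $\beta>1$, and hence at the first $1$-point with $\beta\leq1$. From there on, $\beta\leq1$.

At the start of an excursion the point is blown up, so $\alpha<1$ and $\beta\geq1/m$. If $\beta\leq1$, then $\Delta$ contains a point of $[0,1)^2$ throughout the excursion, and therefore $1\leq\delta<2$ at its end. If $\delta>1$, then $b'\beta'\leq b\beta$ by \eqref{moh}. If $\delta=1$, then $(\alpha',\beta')=(0,1)$. This vertex persists at the following $1$-points, and would become $(0,0)$ at a $2$-point, so there is no further excursion. Thus $b\beta$ does not increase up to the start of the last excursion, and $b\leq mb\beta$ gives the required bound.
\end{proof}

\section{Control on the old components}

An old component can be tangent to $X$, and the chain can pass through $3$-points. There we need two more numbers. By Lemma \ref{Lem:recent}, every $3$-point has a component that is not recent, and hence old.

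\begin{Def}
Let $x_k$ be a $3$-point. Let $\Lambda$ be the maximum of $|\det(A,M+p,e)|$ over the compact edges of $N(f_k)$, where $p$ lies on the edge and $e$ is its primitive direction.

Let $E=V(y)$ be old, and let a bar denote omission of the $y$-entry. A \emph{majorant} is a vector $B\in\IN^2$ such that $B\geq\bar A+b_Ec$ for some exponent $c$ occurring in $f_k|_E$. Its \emph{size} is the maximum of $|B|$ and of the numbers $|B\wedge\bar p|$, for the vertices $p$ of $N(f_k)$ with $p_y\leq m$. Let $\Phi_E$ be the least size of a majorant. For any $k\geq1$, put
$$
\Psi_k:=\Omega+b(x_k)+
\begin{cases}
\Lambda+\max_E\Phi_E&\text{at a $3$-point,}\\
|\theta|&\text{at a $2$-point with an old component and $h>0$,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{Def}

Consider blow-ups of coordinate centers of multiplicity $j$ inside $E$, leading through origins of charts on $E$. They act by
\begin{equation}\label{transf}
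\bar p\mapsto G\bar p+(p_y-j)s,\qquad\bar A\mapsto G\bar A+b_Es,
\end{equation}
where $G\in SL_2(\IZ)$ has non-negative entries and $s\in\IN^2$. If $B$ is a majorant, then so is $GB$, and the numbers $|B\wedge\bar p|$ increase by at most $m|GB\wedge s|$. For a single blow-up $|s|=1$, so the size grows by a factor $\lesssim1$.

\begin{Lem}\label{Lem:become}
Let $x_{k+1}$ be a $3$-point, and suppose that $\Phi_E\leq\Phi$ at $x_{k+1}$ for all components that are not recent. If a recent component $E_1$ is old at $x_{k+1}$, then $\Phi_{E_1}\lesssim\Phi+b(x_{k+1})$.
\end{Lem}

\begin{proof}
Index the three components by $0,1,2$, so that $E_0$ is not recent. By Lemma \ref{Lem:recent}, $\ord(f_{k+1}|_{E_1})\leq m$. So $(b_0+mb_1,b_2+mb_1)$ is a majorant for $E_1$, and every vertex $p$ has $p_0\leq m$ or $p_2\leq m$. If $E_2$ is recent, the same lemma gives $p_0\leq m$. If it is not, the roles of $E_0$ and $E_2$ are symmetric. So it suffices to consider a vertex with $p_0,p_1\leq m$.

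The center that created $E_1$ was contained in $E_0$, so $b_0\leq b_1$. A majorant $B$ of least size for $E_0$ gives $b_1p_2\leq B_1p_2\leq\Phi+B_2p_1\leq(m+1)\Phi$. Hence $(b_0+mb_1)p_2+(b_2+mb_1)p_0\lesssim\Phi+b(x_{k+1})$.
\end{proof}

\begin{Lem}\label{Lem:step}
Let $x_k$ be a $1$-point or a $2$-point with an old component. Then $\Psi_{k+1}\lesssim\Psi_k$, unless $x_{k+1}$ is a $3$-point. In that case $x_k$ is a $2$-point, $D_k$ is not the corner, and $\Psi_{k+1}\lesssim_h\Psi_k$ with $h=h(x_k)$.
\end{Lem}

\begin{proof}
Suppose that $x_{k+1}$ is a $2$-point of positive height. If $x_k$ is a $1$-point, then $|\theta(x_{k+1})|=m_kb(x_k)$. If $x_k$ is a $2$-point, then $|\theta(x_{k+1})|\leq|\theta(x_k)|+m_kb(x_k)$, and $h(x_k)>0$ by \eqref{hzero}.

Now let $x_{k+1}$ be a $3$-point. Again $h>0$ by \eqref{hzero}. In coordinates $(y,u,z)$ at $x_k$, with $t=y^{b_1}u^{b_2}$, the center is the point or $V(y,z)$, and $x_{k+1}$ is the origin of the $z$-chart. We claim that the vertices $p$ of $N(f_k)$ which remain vertices in this chart satisfy
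$$
p_z\leq h,\qquad b_1p_u+b_2p_y\lesssim_h\Psi_k.
$$
For the point blow-up, $p$ minimizes a weight with $w_z<w_y,w_u$. Hence $p_u\leq\ord(f_k|_{y=0})$ and $p_y\leq\ord(f_k|_{u=0})$, and Lemma \ref{Lem:vis} applies. For the curve, $w_z<w_y$. The component $V(u)$ is new, so $p_y\leq m$. Lemmas \ref{Lem:vertex}(2) and \ref{Lem:vis}, with $n\leq h$, bound $b_1p_u$. This proves the claim.

Expanding $\det(A,M+p,e)$ along the $z$-entries gives $\Lambda(x_{k+1})\lesssim_h\Psi_k$. Suppose that $E=V(y)$ is old at $x_k$. Let $c$ be a vertex of $N(f_k|_E)$ of least degree, and put $B:=(b_2,0)+b_1c$. Then $|B|\lesssim b(x_k)$ and $B_z\leq b_1h$. Therefore $|B\wedge(p_u,p_z)|\lesssim_h\Psi_k$, and \eqref{transf} bounds $\Phi_E(x_{k+1})$. The same argument applies to $V(u)$ if it is old. Lemma \ref{Lem:become} covers the remaining components.
\end{proof}

\begin{Lem}\label{Lem:three}
Let $x_k,\ldots,x_l$ be $3$-points of one stage, with $l$ as large as possible. Then $\Psi_{l+1}\lesssim\Psi_k$.
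\end{Lem}

\begin{proof}
Put $j=m_k$. A step between $3$-points leads to the origin of a chart, so it does not increase $\Lambda$. Let $E=V(y)$ be old, and let $B$ be a majorant of least size at $x_k$. Let $\Delta$ be the Newton polygon generated by the points $\bar p/(j-p_y)$, for the exponents of $f$ with $p_y<j$, and by the $i$-th unit vector whenever $V(u_i)$ is old. Vertices of $N(f)$ suffice here, so $|B\wedge v|\leq\Psi_k$ for the vertices $v$ of $\Delta$ at $x_k$.

The axis $V(y,u_i)$ lies in $Y$ if and only if $v_i\geq1$ on $\Delta$. If $\Delta$ has one vertex, then either a second component is old, or the coefficient of some $y^r$, $r<j$, is a unit times a monomial. In both cases $Y$ lies in the two axes. So Lemma \ref{Lem:toric} applies. With the notation of \eqref{transf}, it gives $|GB|\lesssim\Psi_k$ at $x_l$. Hence $b(x_{l+1})\lesssim\Psi_k$.

Suppose that $x_{l+1}$ is a $3$-point, so that $l$ is the last index of the stage. Then $\Delta$ has a vertex $v'$ with $|v'|<2$ at $x_l$. Otherwise $E$ would be the only old component, the coefficient of $y^r$ would have order at least $2(j-r)$ for all $r<j$, and $x_{l+1}$ would be a $j$-fold point on $E$. We have $v'=Gv-s$ for a vertex $v$ at $x_k$. Thus $|GB\wedge s|\leq|B\wedge v|+2|GB|\lesssim\Psi_k$. By \eqref{transf}, $\Phi_E\lesssim\Psi_k$ at $x_l$, and also at $x_{l+1}$ if this point lies on $E$. Lemma \ref{Lem:become} finishes this case.

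Suppose that $x_{l+1}$ is a $2$-point of positive height. In monomial coordinates $(u_1',u_2',\zeta)$ of a chart it is the point $(0,0,\lambda)$, with $\lambda\neq0$. For some vertex $a$ of the corner polygon, the coefficient vanishes at $\zeta=\lambda$. This coefficient collects the terms of $f_l$ on a compact face, which must therefore be an edge in the direction of $\zeta$. So $|A\wedge(M+a)|\leq\Lambda(x_l)$ at $x_{l+1}$. As $a$ is a vertex, $a_2\leq\ord(f_{l+1}|_{u_1'=0})$, and symmetrically. Lemma \ref{Lem:vis} gives $|A\wedge a|\leq2m\,b(x_{l+1})$, which bounds $\theta$.
\end{proof}

\begin{Lem}\label{Lem:two}
Let $x_k$ and $x_l$, $k<l$, be $2$-points of a stage with old components, and let $h=h(x_k)$. Then $\Psi_l\lesssim_h\Psi_k$. If $D_k,\ldots,D_{l-1}$ are all corners, then $\Psi_l\lesssim\Psi_k$.
\end{Lem}

\begin{proof}
Since $x_l$ has a new component, there is exactly one old component $V(y)$. As in Observation \ref{Obs:old}, write $R_k=S^0[[y]]$ with $S^0=\kk[[u,z]]$, and $f_k=\sum a_ry^r$. Put $j=m_k$, $t=y^{b_1}u^{b_2}$ and $\theta=\theta(x_k)$. Let $S^0\subset\dots\subset S^N$ be the quadratic transforms performed between $x_k$ and $x_l$.

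Call an index $i$ \emph{free} if $u$ is a unit times a power $u_i^{e_i}$ of a regular parameter of $S^i$. In that case put $c_i:=\ord_{u_i}a_0$. The indices $0$ and $N$ are free. Up to a unit $y=y_lu_N^s$, where $js\leq c_N$, and
$$
b(x_l)=b_1+e_Nb_2+sb_1,\qquad\theta(x_l)=e_N\theta+jsb_1.
$$
By Lemma \ref{Lem:vis}, $b_1c_0\lesssim\Psi_k$. If all centers are corners, then $N=0$ and $h(x_l)\leq h$, and we are done. Otherwise $h>0$ by \eqref{hzero}, so $|\theta|\leq\Psi_k$. We have to show that $e_N\lesssim_h1$ and $b_1c_N\lesssim_h\Psi_k$.

\smallskip
\emph{The bound for $e_N$.}
Let $\Delta_i$ be the Newton polygon in $S^i$ generated by the $\frac1{j-r}N(a_r)$, $r<j$. The corresponding polygon of the strict transform of $X$ is a translate of $\Delta_i$. For free $i$, let $\beta_i$ be the ordinate of the vertex with the smallest $u_i$-exponent. Then $m!\beta_i$ is the intersection number of $V(u_i)$ with the strict transform of a general linear combination of the $a_r^{m!/(j-r)}$, from which the power of $u$ has been removed. Hence $e_i\beta_i\leq\beta_0\leq h$.

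If $\beta_i=0$, then $Y$ is the curve $V(u_i)$ on the old component, and by \eqref{rule} no further point is blown up. So $\beta_i\geq1/m$ and $e_i\leq mh$ for all free $i<N$. Between two consecutive free indices the chain runs through $3$-points, where Lemma \ref{Lem:toric} applies as in the preceding proof. For the exponent $B$ of $u$ we have $|B\wedge(v-v')|\leq e_i\beta_i$. This gives $e_N\lesssim_h1$.

\smallskip
\emph{The bound for $c_N$.}
For free $i$, let $n_i\leq h$ be the intersection number of $a_0/u_i^{c_i}$ with $V(u_i)$. The next free index $i'$ is given by a monomial valuation in which the second coordinate has at most the weight of $u_i$. So
\begin{equation}\label{cgrowth}
c_{i'}/e_{i'}\leq(c_i+n_i)/e_i.
\end{equation}
If $n_0=0$, then $c_N=e_Nc_0$. Otherwise it suffices to bound $b_1c_i$ for the last free index $i$ with $n_i>0$.

We apply Lemma \ref{Lem:vertex} to $f=f_k$ in the rings $S^i[[y]]$, with $i$ free. These need not occur in the algorithm, but they are obtained from $R_k$ by blowing up regular curves. In them,
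$$
Q=e_i|\theta|+4\Omega+7n_i(b_1+e_ib_2)\lesssim_h\Psi_k.
$$
If $a_0$ is not a unit times a monomial in coordinates $(u_i,z)$ of $S^i$, part (1) gives the bound.

Otherwise let $i_0$ be the first free index at which $a_0$ has this form. Then $b_1c_{i_0}\lesssim_h\Psi_k$. This is known if $i_0=0$, and follows from \eqref{cgrowth} and part (1) at the preceding free index if $i_0>0$. The next $L:=i-i_0$ quadratic transforms follow the curve $\Gamma=V(z)$, and $c_i\leq c_{i_0}+Lh$. So we must bound $b_1L$, and we may assume that $L\geq2$.

During these steps, $Y$ lies in the two axes. By \eqref{rule}, $\Gamma$ is not contained in $Y$ when the point of $S^{i_0+1}$ is blown up. Suppose that $\Gamma$ has been a center $n$ times before this moment. Its multiplicity is now less than $j$, so $\ord_za_r<(j-r)(n+1)$ for some $r<j$, and $\Gamma$ is not a center again in this stage.

In $S^{i_0}[[y]]$, take a weight with $w_y/w_z$ slightly larger than $n+1$ and with $w_u$ very small. The minimizing vertex $p$ of $N(f_k)$ has $p_y<j$, $p_z\leq h$ and $p_z<(j-p_y)(n+1)$. Lemma \ref{Lem:vertex}(2) gives $b_1p_u\lesssim_h\Psi_k$. At the moment considered, $p$ yields a point of the polygon of the strict transform with abscissa at most $p_u+h$ and ordinate at most $1-1/m$. Each of the remaining $L-1$ point blow-ups lowers this abscissa by at least $1/m$. Therefore $L\leq1+m(p_u+h)$.
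\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:b}]
We first check that $\Psi\lesssim_d1$ at the shallow points. By Lemma \ref{Lem:height}, only $x_1$ needs an argument. If it is a $2$-point, then $\theta=0$. If it is a $3$-point, it is the origin of the $z$-chart for coordinates $(z,y_1,y_2)$ at $x_0$, and $A=(1,0,0)$, $M=(m_0,0,0)$. The restrictions of $f_0$ to $V(y_1)$ and $V(y_2)$ have order at most $d^2$. As in Lemma \ref{Lem:step}, the vertices of $N(f_1)$ have $y_1$- and $y_2$-exponents at most $d^2$. This bounds $\Lambda$ and all $\Phi_E$.

Let $k\geq1$, and let $l$ be the last index of its stage, assumed not to be the final stage. If there are no old components, then $\Psi_{l+1}\lesssim\Psi_k$ by Proposition \ref{Prop:new}. Otherwise only the first point of the stage can be a $1$-point. We pass from $x_k$ to $x_{l+1}$ in at most five moves: a step from a $1$-point, a string of $3$-points, the passage from the first to the last $2$-point, a step from that point, and a string of $3$-points. Lemmas \ref{Lem:step}--\ref{Lem:two} and \ref{Lem:height} give $\Psi_{l+1}\lesssim_d\Psi_k$.

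Start at the last shallow point $x_{k_1}$. Let $k_2\geq k_1$ be maximal such that $x_{k_1+1},\ldots,x_{k_2}$ are $2$-points and $D_{k_1+1},\ldots,D_{k_2-1}$ are corners. Heights do not enter the estimates for stages strictly between $k_1$ and $k_2$. After $k_2$, all heights are $\lesssim1$ by Lemma \ref{Lem:height}. Thus $\Psi_{l+1}\lesssim\Psi_k$ in all stages except those of $k_1$ and $k_2$. There are at most $4m$ stages, and $b$ is non-decreasing along the chain.
\end{proof}

\section{Curves of singularities and proof of the Main Theorem}

We now consider the global sequence of blow-ups, taking the connected components of each center one at a time. A \emph{tower} is a sequence of irreducible curves $\Gamma_k\subset X_k$, each mapping onto the preceding one, which starts with a component of $W$ through $x$. Let $\Gamma$ be the normalization of its last curve. The degree of $\Gamma$ over the first curve is at most $m$, so a plane has degree at most $d^3$ on $\Gamma$.

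\begin{Prop}\label{Prop:tower}
For every tower, $\sum_k|E_k\cdot\Gamma|\leq d^{Cm}$, with an absolute constant $C$.
\end{Prop}

\begin{proof}
Put $\Theta_k:=1+\sum_{i<k}|E_i\cdot\Gamma|$. The degrees on $\Gamma$ of $X_k$ and $K_{Z_k}$ are $\lesssim_d\Theta_k$ in absolute value. So is the sum of the $|E\cdot\Gamma|$ over all boundary components $E$.

Let $H_k\geq0$ be the least integer such that $\Omega^1_{Z_k}|_\Gamma$ embeds into a bundle filtered by line bundles of degree at most $H_k$. A line subsheaf of its $j$-th symmetric power then has degree at most $jH_k$. The Euler sequence gives $H=0$ at the start. If the center does not contain $\Gamma_k$, then $H_{k+1}\leq H_k+E_k\cdot\Gamma$, because $\Omega^1_{Z_{k+1}}(-E_k)$ lies in the pull-back of $\Omega^1_{Z_k}$.

Suppose that $\Gamma_k$ lies in a boundary component $E$, and write $X_k|_E=l\Gamma_k+\Gamma'$ with $\Gamma_k\not\subset\Gamma'$. We have $1\leq l\leq d^2$, as this holds when $E$ appears and $l$ does not increase afterwards. Adjunction on $E$ gives
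\begin{equation}\label{adj}
\Gamma'\cdot\Gamma_k+2l\,p_a(\Gamma_k)=X_k\cdot\Gamma_k+l\big(2+(K_{Z_k}+E)\cdot\Gamma_k\big)\lesssim_d\Theta_k.
\end{equation}
If $\Gamma_k$ is not in the boundary, it is the strict transform of a component of $W$, and $p_a(\Gamma_k)\leq d^4$.

Divide the sequence into at most $4m$ \emph{rounds}, according to the value $(j,o)$ of the generic point of $\Gamma_k$. Let $\Xi$ be $\Theta+H$ at the start of a round. It suffices to show that $\Theta+H\lesssim_d\Xi$ at its end. By Algorithm \ref{Alg}, the centers meeting the tower during the round are of the following four kinds. Kinds (a) and (b) come first, then (c), then (d).

\smallskip
(a) \emph{Centers of multiplicity $n>j$.} The Taylor form of degree $j$ of an equation of $X_k$ is a non-zero section of $\operatorname{Sym}^j\Omega^1_{Z_k}\otimes\cO(X_k)$ on $\Gamma$. At the start of the round it has $\lesssim_d\Xi$ zeros. Its zero divisor is defined by the ideal $\Diff^j(f_k)$ of Hasse derivatives of order at most $j$. If $u$ defines $E_k$, then $\Diff^j(f_k)\subset u^{n-j}\Diff^j(f_{k+1})$, by Giraud's transformation rule \cite{G}; this also holds for $n=j$. So each blow-up lowers the number of zeros by at least $(n-j)E_k\cdot\Gamma$. These centers add $\lesssim_d\Xi$ to $\Theta$.

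\smallskip
(b) \emph{Centers of multiplicity $j$ and larger value.} Fix a point $P\in\Gamma$. Once the multiplicity at its image is $j$, no further component becomes old there. A center of this kind through the image of $P$ lies in an old component not containing $\Gamma_k$. The blow-up lowers the local intersection number with that component by $(E_k\cdot\Gamma)_P$. Summing over $P$ and using (a), we see that these centers add $\lesssim_d\Xi$.

\smallskip
(c) \emph{The points of Algorithm \ref{Alg}(1).} Each has $E_k\cdot\Gamma\leq d^3$, so it suffices to count them. At most $p_a(\Gamma_k)\lesssim_d\Xi$ of them are singular points of the curve.

When (c) begins, let $T$ be the sum of the boundary components not containing $\Gamma_k$ and of the strict transform of a general cone over the other components of $W$. Then $T\cdot\Gamma\lesssim_d\Xi$. Every other curve of $Y$ lies in $T$ or is part of a divisor $\Gamma'$ as in \eqref{adj}. Blowing up a point where it meets $\Gamma_k$ lowers $T\cdot\Gamma$ or $\Gamma'\cdot\Gamma_k$, computed with strict transforms. So there are $\lesssim_d\Xi$ such points.

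At the remaining points, $\Gamma_k$ is regular but not n.c. The exceptional divisor of a regular point of $\Gamma_k$ is transversal to the curve, and is left at the next blow-up. Hence these points lie on $T$ or on the exceptional divisor of a singular point. Each blow-up lowers the intersection number with one of these surfaces, so there are again $\lesssim_d\Xi$ of them.

\smallskip
(d) \emph{The curve $D=\Gamma_k$ and its successors with the same value.} Let $\cN$ be the pull-back to $\Gamma$ of the normal bundle of $D$. Then $|\deg\cN|\lesssim_d\Xi$ by adjunction. The next curve of the tower defines a subbundle $L\subset\cN$ of degree $E_k\cdot\Gamma$. Its annihilator $L^\perp\subset\cN^\vee$ has degree $\deg L-\deg\cN\leq H_k$. The normal form of $X_k$ along $D$ vanishes on $L$, so it is a non-zero section of $L^\perp\otimes\operatorname{Sym}^{j-1}\cN^\vee\otimes\cO(X_k)$. This gives $\deg L^\perp\geq-(j-1)H_k-X_k\cdot\Gamma$. Hence $|E_k\cdot\Gamma|\lesssim_d\Xi$.

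Each successor lies in the preceding exceptional divisor, which is new. By the last part of Lemma \ref{Lem:recent}, all these exceptional divisors have the same degree on $\Gamma$. There are at most $2d^3m$ of them, by Lemma \ref{Lem:jac} for an arc transversal to the last curve of the tower at a general point. Thus $\Theta\lesssim_d\Xi$ at the end of the round.

Finally, on the last exceptional divisor $E\to D$, the cotangent bundle of the ambient space is filtered by $\cO(-E)$, $\omega_D$ and $\omega_{E/D}$. The first two have degrees $\lesssim_d\Xi$ on $\Gamma$ in absolute value, and so has the product of all three. Hence $H\lesssim_d\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $y\in X_k$ lie above $x$. Orders do not drop under specialization, so we may assume that $y$ belongs to a chain. By Lemma \ref{Lem:recent}, there is a regular arc $\xi$ on the last surface, through the last point $x_\ell$, which is transversal to all boundary components. Let $v$ be the order along $\xi$. As $K_{Z_k/Z}\leq2\sum E_i$, Lemma \ref{Lem:jac} gives
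$$
\kappa(y)\leq4d^3\,v(I).
$$
Put $\mu:=v(\fm_x)$. If some center of the chain is a point, then $\mu\leq m\,v(t)=m\,b(x_\ell)$ by Lemma \ref{Lem:t}. If not, the first paragraph of the proof of that lemma, applied at $x_\ell$, gives $\mu\leq m$. By Theorem \ref{Thm:b},
$$
\mu\leq(m+1)^{Cm}d^C
$$
after enlarging $C$. If $x\notin W$, then $v(I)\leq\mu$. This proves (2).

\smallskip

Suppose that $x\in W$. We allow arcs with values in the valuation ring of an algebraic closure of $\kk((s))$. For two arcs with the same center, let $c(\xi,\eta)$ be the least order of $\phi(\xi)-\phi(\eta)$, with $\phi$ in the local ring. Put $c=0$ if the centers differ.

As in \cite{JKS}, we use a general projection. Choose general linear forms $z_1,z_2$, and let $\eta$ run through the at most $d^2$ arcs on $W$ with $z_1(\eta)=z_1(\xi)$. The characteristic polynomial of $z_2$ on $W$ over the $z_1$-line lies in $I$ near $x$. Its order along $\xi$ is $\sum_\eta c(\xi,\eta)$, counted with multiplicities. So $v(I)\leq d^2c_0$, where $c_0=c(\xi,\eta)$ for one such arc $\eta$.

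Let $\Theta$ be the bound of Proposition \ref{Prop:tower}. We claim that
$$
c_0\leq m^m(\Theta+1)\mu,
$$
which implies (1). Suppose not. We construct a tower and arcs $\eta_k$ on $\Gamma_k$ such that $c_k:=c(\xi,\eta_k)$, computed on $Z_k$, stays larger than $\mu$. This inequality implies that $\fm_x$ has order $\mu$ along $\eta_k$; in particular, $\eta_k$ is not contracted to $x$.

If the center does not contain $\Gamma_k$, let $\eta_{k+1}$ be the lift of $\eta_k$. The order $\varepsilon$ of $E_k$ along it is at most $(E_k\cdot\Gamma)\mu$. Dividing the coordinates by the exceptional equation gives $c_{k+1}\geq c_k-\varepsilon$, provided that $c_k>\varepsilon$.

If the center is $\Gamma_k$, of multiplicity $j$, take coordinates $(u,u',z)$ at the next point as in the proof of Lemma \ref{Lem:recent}. Here $u$ defines $E_k$, and the equation $f$ is a Weierstrass polynomial in $z$ of degree at most $j$. We have $v(u)\geq c_k$. Define $\eta_{k+1}$ by $u=0$, $u'=u'(\xi)$, and by the root $z$ of $f(0,u'(\xi),z)$ closest to $z(\xi)$. Then $c_{k+1}\geq c_k/j$. Let $\Gamma_{k+1}$ be the curve carrying this arc. If it again has multiplicity $j$, we may write it as $V(u,z)$. Then $f\in(u,z)^j$ gives $v(z)\geq v(u)$, so that $c_{k+1}\geq c_k$.

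Hence $c$ is divided by at most $m$ at each of fewer than $m$ steps, and the other steps subtract at most $\Theta\mu$ altogether. Inductively, $c_k\geq c_0/m^m-\Theta\mu>\mu$ for all $k$. But the last curve of a tower lies in a boundary component, to which $\xi$ is transversal. So $c\leq1$ at the end, a contradiction.

\smallskip

Finally, $K_{Z_{k+1}/Z}$ is the pull-back of $K_{Z_k/Z}$ plus a positive multiple of the exceptional divisor. Orders do not drop under pull-back. Therefore $\kappa(y')>\kappa(y)$ if $y'$ lies above a point $y$ of the center.
\end{proof}

\section{Exponential growth is unavoidable}

\begin{proof}[Proof of Theorem \ref{Lower}]
Let $G_s\in SL_2(\IZ)$ be the composite of $s$ maps, alternately $(a,b)\mapsto(a+b,b)$ and $(a,b)\mapsto(a,a+b)$, beginning with the first. The smaller entry of $G_s(1,1)$ is $F_{s+1}$. Put $c_1=(1,1)$, and choose $c_{s+1}\in c_s+\{1,2\}^2$ so that both entries of $G_sc_{s+1}$ are odd. Set
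$$
P:=\prod_{s=1}^n\big(z^2-u^{c_s}\big)\in\kk[u_1,u_2,z],\qquad N:=m^2+m+1.
$$
Note that $\sum|c_s|\leq2n^2$. Let $P'$ be a general linear combination of the monomials of degrees $N$ and $N+1$, and let $X\subset\IP^3$ be defined by $P+P'$. These monomials embed the complement of the origin in $\IP^3$. By Bertini's theorem, the origin is the only singular point of $X$. Its multiplicity is $m$.

Consider any resolution by permissible blow-ups. We choose a chain as follows, showing along the way that each center is the point or an axis $V(z,u_i)$. After a point blow-up, take the origin of the $u_1$-chart or of the $u_2$-chart, alternately, beginning with $u_1$. After the blow-up of $V(z,u_i)$, take the origin of the $u_i$-chart. The exponents $c_s$ are transformed by the next map in $G$ for a point blow-up, and in every step $2$ is subtracted from the entry of the chart. We continue as long as both entries of the current $c_n$ are positive.

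The first center is the origin. Every exceptional divisor through a point of the chain gives a monomial valuation $w$, with $w(\fm)=w(u_1)$ and $w(u_2)\leq2w(u_1)$ in the original coordinates. Thus $w(P)\leq4n^2w(\fm)$, and $w(P')-w(P)\geq m+1$. So the strict transforms of $X$ and $V(P)$ have the same multiplicity at our points, and along the curves through them in exceptional divisors. In particular, our points are singular.

A permissible curve through such a point lies in the singular locus, hence in an exceptional divisor $V(u_i)$. Each factor of the strict transform of $P$ is equimultiple along it. The factor $z^2-u^{c_n}$ shows that the curve is $V(z,u_i)$, as required.

We claim that, after exactly $s\leq n-2$ point blow-ups, both entries of $c_{s+1}$ are odd and positive. The parity follows from the construction. An axis $V(z,u_i)$ can be blown up only if the $i$-th entry of $c_{s+1}$ is at least $2$, hence at least $3$, so positivity is preserved. At this time all differences $c_{r+1}-c_r$ are at least $G_s(1,1)$. In particular $c_{s+2}\geq(2,2)$, and this inequality survives the next point blow-up. The claim follows by induction.

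Since the singularity is eventually resolved, the chain reaches a point after exactly $n-2$ point blow-ups. There, both entries of $c_n$ exceed $F_{n-1}$. Each further blow-up lowers the smaller entry by at most $2$, and the point is singular while this entry is positive. So at least $F_{n-1}/2$ more blow-ups are needed.
\end{proof}

\end{document}
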